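\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage[square,comma,sort&compress,numbers]{natbib}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Oe}{\Omega_{\mathrm{est}}}
\newcommand{\Ze}{Z_{\mathrm{est}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Nested sampling of atomic configurational spaces with a near-linear number of samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe a form of nested sampling whose statistical error, for a given number of walkers, does not grow with the number of atoms $N$. The system is coupled to a finite heat bath of heat capacity $m$, such as its own momenta, and the compression of phase space is read from the bath instead of being assigned a fixed value at each iteration. We prove that, with exact sampling and for every potential energy surface, the variance of the logarithm of the phase space volume is at most $2R/[(m-1)K]$, where $K$ is the number of walkers and $R$ is at most the configurational entropy lost. The conventional weights give a variance at least $(m-1)/2$ times larger on the same cooling run. A single run of $O(\eps^{-2}N\ln N)$ samples then gives the absolute partition function to relative error $\eps$ at all temperatures above a chosen one. In contrast, any method that uses only the energies of independent samples, drawn under a hard constraint or with a bath of fixed size, needs of order $\eps^{-2}N^2$ samples. Our error bound is optimal up to a constant for every $m\ge2$. We also give an unbiased version that needs only Markov chain steps, and show that it crosses the first order transition of a lattice model in $O(\eps^{-2}N\ln N)$ sweeps.
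\end{abstract}

\section{Introduction}

The equilibrium behaviour of a cluster, a liquid or a solid is determined by how much of its potential energy surface (PES) lies below each energy~\cite{wales}. This volume shrinks by a factor exponential in the number of atoms between the gas and the condensed phases. To obtain free energies and phase diagrams, it has to be measured over the whole of that range.

Several families of methods address the problem. Parallel tempering~\cite{pt} and annealing use a ladder of canonical ensembles, and Wang--Landau sampling~\cite{wl} uses a flat energy histogram. Annealing is economical in samples: $O(\eps^{-2}N\ln N)$ of them determine the partition function of an extensive lattice system to relative error $\eps$, and this is optimal if only their energies are used~\cite{kolmogorov,guo}. At a first order transition, however, the canonical samples themselves become very hard to generate. P\'artay, Bart\'ok and Cs\'anyi~\cite{pbc} showed that Skilling's nested sampling~\cite{skilling} avoids this difficulty in atomistic systems and gives the partition function at all temperatures in one pass. The price is statistical. With $K$ walkers, compressing the volume by $e^{-H}$ takes $KH$ samples and leaves a variance $H/K$ in its logarithm~\cite{skilling,chopin}. Since $H$ is extensive, the cost is of order $\eps^{-2}N^2$. Unbiased weights~\cite{walter,salomone} and dynamic allocation of the walkers~\cite{higson} leave this scaling unchanged.

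Between the hard constraint and the canonical ensemble lie the ensembles of a system coupled to a finite bath, with weight $(E-U)^m$, where $U$ is the potential energy~\cite{ray}. Finite baths have long been used to suppress phase coexistence~\cite{challa}, and Martin-Mayor obtained entropies by integrating the inverse temperature of the bath~\cite{martinmayor}. They entered nested sampling through Habeck's demons~\cite{habeck} and the total enthalpy method of Baldock \emph{et al.}~\cite{baldock}, which keep the conventional weights. The closest work to ours is Yallup's quenched ensemble sampling~\cite{yallup}. It measures the volume ratios between levels by importance sampling, and points out that the exponent interpolates between nested sampling and tempering. There the exponent is fixed independently of dimension, in practice at $m=2$.

In this paper we determine how the cost depends on $m$. The key idea is a sum rule: the fluctuations of the bath temperature, accumulated over the whole descent, equal an entropy divided by $m-1$, whatever the shape of the PES. The ensembles and the principle of measuring the compression come from the work above. What we add is the finite-sample error bounds that follow from the sum rule, and a matching lower bound. Together they show that a bath growing with the system is both sufficient and, among these ensembles, necessary to bring nested sampling down to the sample count of annealing. All results are analytic, and no simulations are reported.

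\section{Nested sampling with a finite bath}

Let $\mu$ be the normalised uniform measure on configurations, and let the potential energy $U$ be measurable and shifted so that $U\ge0$. We seek $Z(\beta)=\int e^{-\beta U}\dd\mu$. Add a bath with energy $y>0$ and density of states $my^{m-1}$, where $m\ge2$. For $m=3N/2$ this is the kinetic energy of the atoms. The volume of the region $U+y<E$, and the distribution of configurations in it, are
\begin{equation}
\Omega(E)=\int (E-U)_+^m\dd\mu,\qquad
\dd\pi_E=\frac{(E-U)_+^m}{\Omega(E)}\dd\mu .
\end{equation}
We write $\langle\cdot\rangle_E$ for averages over $\pi_E$. Exchanging the order of integration gives
\begin{equation}\label{eq:laplace}
Z(\beta)=\frac{\beta^{m+1}}{\Gamma(m+1)}\int_0^\infty\Omega(E)\,e^{-\beta E}\dd E ,
\end{equation}
so it is enough to estimate $\Omega$.

The sampling is ordinary nested sampling in the total energy. We draw $K$ walkers $(x_j,y_j)$ independently and uniformly below a level $E_0$. At iteration $n$ the highest total energy becomes the level $E_n$, and that walker is replaced by an independent uniform draw below $E_n$. As in the usual error analysis, we take these draws to be exact. This assumption is removed in Section~\ref{sec:markov}.

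The conventional estimate lowers $\ln\Omega$ by $1/K$ at each iteration. We use instead
\begin{equation}\label{eq:est}
\ln\Oe(E)=\ln\Oe(E_{n-1})+\frac mK\sum_{j=1}^K\ln\frac{E-U(x_j)}{E_{n-1}-U(x_j)},
\qquad E_n\le E\le E_{n-1},
\end{equation}
where the sum is over the walkers alive between the two levels. This is a post-processing step. It needs no further energy evaluations and does not involve the temperature. Until Section~\ref{sec:free} we set $\Oe(E_0)=\Omega(E_0)$.

To see what eq~\ref{eq:est} measures, define the inverse temperature of the bath, its mean and its variance,
\begin{equation}
b_E(x)=\frac{m}{E-U(x)},\qquad
B(E)=\langle b_E\rangle_E=\frac{\Omega'(E)}{\Omega(E)},\qquad
\sigma^2(E)=\langle f_E^2\rangle_E ,
\end{equation}
where $f_E=b_E-B(E)$. The slope of $\ln\Oe$ is the average of $b_E$ over the live walkers. Thus eq~\ref{eq:est} is a thermodynamic integration along the run. It is also the limit of the importance ratios of ref~\cite{yallup} for closely spaced levels, an estimator of the kind familiar from continuous-time particle methods~\cite{rousset}.

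Its noise is governed by $\sigma^2$. For $m\ge2$ the function $\Omega'$ is locally Lipschitz, and $\Omega''/\Omega=(1-1/m)\langle b_E^2\rangle_E$ for almost every $E$ with $\Omega(E)>0$. Hence $mB'=(m-1)\sigma^2-B^2$. The function
\begin{equation}\label{eq:R}
R(E)=-\ln\Omega(E)-m\ln\frac{B(E)}m
\end{equation}
therefore has derivative $R'=-B-mB'/B=-(m-1)\sigma^2/B$. For any final level $E_f<E_0$ with $\Omega(E_f)>0$ we obtain the sum rule
\begin{equation}\label{eq:sumrule}
\int_{E_f}^{E_0}\frac{\sigma^2(E)}{B(E)}\dd E=\frac{\Delta R}{m-1},
\qquad \Delta R=R(E_f)-R(E_0).
\end{equation}
Substitution shows that $R=-m\ln\langle(\mathrm d\pi_E/\mathrm d\mu)^{-1/m}\rangle_E$, the R\'enyi divergence of order $1-1/m$ of $\pi_E$ from $\mu$. By Jensen's inequality,
\begin{equation}\label{eq:Rbound}
0\le R(E)\le\Big\langle\ln\frac{\mathrm d\pi_E}{\mathrm d\mu}\Big\rangle_E\le\ln\frac{E^m}{\Omega(E)} .
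\end{equation}
So $\Delta R$ is at most the configurational entropy lost relative to the ideal gas. It is related to the total compression by
\begin{equation}\label{eq:H}
H\equiv\ln\frac{\Omega(E_0)}{\Omega(E_f)}=\Delta R+m\ln\frac{B(E_f)}{B(E_0)} .
\end{equation}

\section{Convergence}\label{sec:conv}

Let $D(E)=\ln\Omega(E)-\ln\Oe(E)$, and let $\Ex$ denote the expectation over runs. Our main result is the following. \emph{For every potential, every $m\ge2$ and every $K\ge1$, we have $\Ex D(E)=0$ on $[E_f,E_0]$, and}
\begin{align}
\Ex\,D(E_f)^2&\le\frac{2\,\Delta R}{(m-1)K},\label{eq:main}\\
\Ex\max_{E_f\le E\le E_0}D(E)^2&\le\frac{15\,\Delta R}{(m-1)K}.\label{eq:sup}
\end{align}
Nothing is assumed about the density of states, which may have gaps, plateaus and any number of phase transitions.

We begin with the structure of a run. Each of the $K$ slots in the live set is redrawn when the level reaches its own total energy, whatever the other slots contain. The slots are therefore independent and identically distributed. For a point uniform below $E$, the ratio $\Omega(U+y)/\Omega(E)$ is uniform on $(0,1)$, so the redraws of a slot form a Poisson process of unit rate in $\ln\Omega$. The number of iterations above $E_f$ is thus Poisson with mean $KH$, which gives the conventional variance $H/K$. The occupant of a slot at level $E$ is its first draw to fall below $E$. It is uniform below $E$, and so its configuration $X_E$ has law $\pi_E$. Since
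\begin{equation}\label{eq:D}
D(E)=\int_E^{E_0}\bar f_{E'}\dd E',\qquad
\bar f_E=\frac1K\sum_{j=1}^K f_E(X^j_E),
\end{equation}
and $\langle f_E\rangle_E=0$, it follows that $\Ex D(E)=0$. The function $\sigma$ is bounded on $[E_f,E_0]$, which justifies exchanging integrals and expectations here and below.

Let $\mathcal F_E$ be the history down to level $E$, leaving out the bath energies of the current occupants. Given $\mathcal F_E$, the bath energy of an occupant at $x$ has density proportional to $y^{m-1}$ on $(0,E-U(x))$. It survives to a level $E'<E$ with probability
\begin{equation}\label{eq:G}
G_{E,E'}(x)=\frac{(E'-U(x))_+^m}{(E-U(x))^m},
\qquad\text{and}\qquad
G_{E,E'}\dd\pi_E=\frac{\Omega(E')}{\Omega(E)}\dd\pi_{E'} .
\end{equation}
If it does not survive, the slot starts afresh and $X_{E'}$ has law $\pi_{E'}$, under which $f_{E'}$ has mean zero. Therefore
\begin{equation}\label{eq:cond}
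\Ex\,[f_{E'}(X_{E'})\mid\mathcal F_E]=G_{E,E'}(X_E)\,f_{E'}(X_E),
\end{equation}
where the right side is read as zero if $U(X_E)\ge E'$. Combining eqs~\ref{eq:D}--\ref{eq:cond} gives the exact variance,
\begin{equation}\label{eq:exact}
\Ex\,D(E_f)^2=\frac2K\iint_{E_f<E'<E<E_0}\frac{\Omega(E')}{\Omega(E)}\,
\langle f_Ef_{E'}\rangle_{E'}\dd E\dd E' .
\end{equation}

To bound it, fix $E'$ and write $t=E-E'$, $b=b_{E'}$ and $B=B(E')$. On the support of $\pi_{E'}$ we have $b_E=b/(1+tb/m)$, and so
\begin{equation}
b_E-\frac{B}{1+tB/m}=\frac{b-B}{(1+tb/m)(1+tB/m)} .
\end{equation}
Adding a constant to $f_E$ does not change $\langle f_Ef_{E'}\rangle_{E'}$. This average is therefore nonnegative and at most $\sigma^2(E')/(1+tB/m)$. By Jensen's inequality we also have
\begin{equation}
\Omega(E)/\Omega(E')\ge\langle(1+tb/m)^m\rangle_{E'}\ge(1+tB/m)^m .
\end{equation}
The integral over $E$ in eq~\ref{eq:exact} is thus at most
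\begin{equation}
\sigma^2(E')\int_0^\infty(1+tB/m)^{-m-1}\dd t=\frac{\sigma^2(E')}{B(E')},
\end{equation}
and the sum rule gives eq~\ref{eq:main}.

For the uniform bound we adapt an argument used for dependent sequences by Dedecker and Rio~\cite{dedecker}. Put $v=\Delta R/[(m-1)K]$, let $\|\cdot\|$ be the root mean square over runs, and let $h(E)=\Ex[D(E_f)-D(E)\mid\mathcal F_E]$. By eq~\ref{eq:cond}, $h(E)$ is the average of $K$ independent copies of $\int_{E_f}^E G_{E,E'}(X_E)f_{E'}(X_E)\dd E'$, each with mean zero. Minkowski's inequality, $G^2\le G$ and eq~\ref{eq:G} give
\begin{equation}
\|h(E)\|\le\frac1{\sqrt K}\int_{E_f}^E\sqrt{\frac{\Omega(E')}{\Omega(E)}}\,\sigma(E')\dd E',
\qquad\text{while}\qquad \|\bar f_E\|=\frac{\sigma(E)}{\sqrt K}.
\end{equation}
Change variable to $s=\ln\Omega(E)$ and put $g(s)=\sigma/B$, so that $\int g^2\dd s=Kv$ by the sum rule. Using $2g(s)g(s')\le g(s)^2+g(s')^2$,
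\begin{equation}\label{eq:hf}
\int_{E_f}^{E_0}\|h(E)\|\,\|\bar f_E\|\dd E
\le\frac1K\iint_{s'<s}e^{-(s-s')/2}g(s)g(s')\dd s\dd s'\le2v .
\end{equation}
Let $M(E)$ be the maximum of $|D|$ on $[E,E_0]$. As the level falls, $M$ grows only when $|D|=M$, and at a rate of at most $|\bar f_E|$. Hence $\tfrac12M(E_f)^2=\int|D|\dd M$. Now $|D(E)|\le\Ex[\,|D(E_f)|\mid\mathcal F_E]+|h(E)|$, and the growth of $M$ down to level $E$ is determined by $\mathcal F_E$. With $a=\|M(E_f)\|$, which is finite by eq~\ref{eq:D}, we obtain
\begin{equation}
\tfrac12a^2\le\Ex\big[|D(E_f)|\,M(E_f)\big]+\int_{E_f}^{E_0}\Ex\,|h(E)\bar f_E|\dd E
\le a\sqrt{2v}+2v
\end{equation}
from eqs~\ref{eq:main} and \ref{eq:hf}. Thus $a^2\le(\sqrt2+\sqrt6)^2v\le15v$, which is eq~\ref{eq:sup}.

If the run ends colder than it began, $B(E_f)\ge B(E_0)$, then $\Delta R\le H$ by eq~\ref{eq:H}. The new weights then reduce the variance by a factor of at least $(m-1)/2$ on the \emph{same} samples. With the momenta as the bath, this factor is 28 for a cluster of 38 atoms and more than 190 for 256 atoms. Since $\Delta R$ is extensive, the right sides of eqs~\ref{eq:main} and \ref{eq:sup} stay bounded as $N$ grows.

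\section{Absolute free energies}\label{sec:free}

We now include the normalisation at $E_0$ and the termination of the run. Let $\beta_*$ be the largest inverse temperature of interest. Suppose we know numbers $q\ge m$ and $u\ge1/\beta_*$ such that
\begin{equation}
Z(\beta_*)\ge e^{-q},\qquad \mu(U\le u)\ge\tfrac12 ,
\end{equation}
and put $\ell_*=\ln(2e\beta_*u)$. \emph{For $e^{-q}\le\eps\le0.1$, a single run with}
\begin{equation}\label{eq:cost}
O\!\left(\frac{q}{\eps^2}\Big(\frac qm+\ell_*\Big)\right)
\end{equation}
\emph{samples gives, with probability at least $3/4$, an estimate satisfying $|\ln\Ze(\beta)-\ln Z(\beta)|\le4\eps$ for all $0<\beta\le\beta_*$ simultaneously.}

Take $E_0=2mu$. For $E\ge E_0$ the ratio $\Omega(E)/E^m$ is the mean of $(1-U/E)_+^m$ under $\mu$, and is at least $\tfrac12(1-1/(2m))^m\ge\tfrac14$. We define $\Oe$ on this range from the sample mean over $n_0$ uniform configurations. The function being averaged is monotone in $U$ with values in $[0,1]$, so the error of the mean is at most the largest error of the empirical distribution function of $U$. That exceeds $\eps/4$ with probability at most $2e^{-n_0\eps^2/8}$~\cite{massart}. With $n_0=\lceil26/\eps^2\rceil$, the relative error of $\Oe$ is at most $\eps$ for all $E\ge E_0$, except with probability $1/12$.

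Below $E_0$ we use eq~\ref{eq:est}, with
\begin{equation}
K=\Big\lceil\frac{900\,q}{(m-1)\eps^2}\Big\rceil\ \text{walkers and}\quad
n=\lceil2K(2q+m\ell_*)\rceil\ \text{iterations}.
\end{equation}
We set $\Oe=0$ below the last level and obtain $\Ze$ from eq~\ref{eq:laplace}. The total number of samples is as stated in eq~\ref{eq:cost}.

For the analysis, define $E_f$ by $\Omega(E_f)=\theta\equiv\eps\,\Gamma(m+1)e^{-q}\beta_*^{-m}$. Then $E_f<E_0$, because $\Omega(E_0)\ge(m/\beta_*)^m>\theta$. For every $\beta\le\beta_*$, the energies below $E_f$ contribute at most $\beta^m\theta/\Gamma(m+1)\le\eps Z(\beta)$ to eq~\ref{eq:laplace}. Under the normalised weight $\Omega(E)e^{-\beta_*E}$, the mean of $\beta_*E$ is $m+1$ plus the canonical mean of $\beta_*U$, and the latter is at most $-\ln Z(\beta_*)\le q$ by Jensen's inequality. Markov's inequality then gives $\beta_*E_f\le(m+1+q)/(1-\eps)\le3q$. Since $\Gamma(m+1)\ge(m/e)^m$,
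\begin{equation}
\ln(E^m/\theta)\le2q+m\ln(e\beta_*E/m)\le 2q+\beta_*E .
\end{equation}
At $E_f$, together with eq~\ref{eq:Rbound}, this gives $\Delta R\le5q$. At $E_0$ the first inequality gives $H\le2q+m\ell_*$.

By Chebyshev's inequality for the Poisson count, the run fails to reach $E_f$ with probability at most $1/12$. By eq~\ref{eq:sup}, $\max|D|$ exceeds $\eps$ with probability at most $1/12$. Outside the three exceptional events, $|\ln(\Oe/\Omega)|\le2.1\eps$ on $[E_f,\infty)$, and $\Oe\le e^{2.1\eps}\theta$ below $E_f$ by monotonicity. Then $\Ze/Z$ lies between $(1-\eps)e^{-2.1\eps}$ and $(1+\eps)e^{2.1\eps}$, which proves the statement.

For truncated Lennard-Jones particles at fixed density and fixed $\beta_*$, the shift in $U$ is $O(N)$. Confining the atoms to small cells around lattice sites has probability $e^{-O(N)}$ and energy $O(N)$, so we may take $q=O(N)$. With probability at least $1/2$, no two uniformly placed atoms are closer than a small multiple of $N^{-1/3}$, so $u$ is polynomial in $N$. For $m$ proportional to $N$, eq~\ref{eq:cost} is therefore $O(\eps^{-2}N\ln N)$.

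\section{Power law wells and optimality}\label{sec:lower}

A single basin is enough to show that the dependence on $m$ cannot be improved. Let $U(x)=|x|^{d/c}$ on $\mathbb R^d$, so that the volume below $U$ is proportional to $U^c$. The harmonic solid has $c=d/2$. Here $\mu$ is Lebesgue measure, which is allowed because eqs~\ref{eq:sumrule}, \ref{eq:main} and \ref{eq:sup} do not use its normalisation. We have $\Omega\propto E^{c+m}$ and $Z\propto\beta^{-c}$. With $\ell=\ln(E_0/E_f)$,
\begin{equation}
\Delta R=c\ell,\qquad H=(c+m)\ell,\qquad \ln\frac{Z(\beta)}{Z(e^\ell\beta)}=c\ell ,
\end{equation}
so estimating $H$ and estimating this ratio of partition functions are the same problem.

Consider any algorithm that requests independent samples from ensembles $(E-U)_+^{m'}$, chooses $E$ and $m'\in[0,m]$ adaptively, and sees only the energies of the samples. Here $m\ge0$ is arbitrary. \emph{Let $c\ge2$. If the algorithm finds $H$ to within $\eps$ with probability at least $3/4$, both on the well $c$ and on the well $c+3\eps/\ell$, then its expected number of samples on the first is at least}
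\begin{equation}\label{eq:lower}
\frac{c\,(c+m+1)\,\ell^2}{18\,(m+1)\,\eps^2}.
\end{equation}

We use the standard two-point argument, as in the canonical case~\cite{kolmogorov,guo}. The variable $U/E$ has the beta distribution with parameters $c$ and $m'+1$, and given $U$ the bath energy carries no information about $c$. This is an exponential family in $c$, with Fisher information
\begin{equation}
I=\psi_1(c)-\psi_1(c+m'+1)=\int_0^\infty\frac{t\,e^{-ct}\,(1-e^{-(m'+1)t})}{1-e^{-t}}\dd t ,
\end{equation}
where $\psi_1$ is the trigamma function. It decreases with $c$ and increases with $m'$. Using $t/(1-e^{-t})\le1+t$,
\begin{equation}
I\le\frac{m+1}{c(c+m+1)}\Big(1+\frac1c+\frac1{c+m+1}\Big)\le I_0\equiv\frac{2(m+1)}{c(c+m+1)} .
\end{equation}
Each sample thus adds at most $\tfrac12(3\eps/\ell)^2I_0$ to the relative entropy between the records of the algorithm on the two wells. The correct answers differ by $3\eps$, so the records have total variation distance at least $1/2$. By Pinsker's inequality their relative entropy is at least $1/2$, and the chain rule gives eq~\ref{eq:lower}.

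For a harmonic solid between two fixed temperatures, and any fixed $m$, the bound is of order $\eps^{-2}N^2$. It covers the hard constraint of ref~\cite{pbc} ($m=0$) and the ensemble used in ref~\cite{yallup} ($m=2$), however the levels and weights are chosen. For $m\ge2$, eq~\ref{eq:main} and Chebyshev's inequality achieve the required accuracy with $K=\lceil8\Delta R/((m-1)\eps^2)\rceil$, and so with $K(1+H)$ samples on average. This is within a constant factor of eq~\ref{eq:lower} whenever $H\ge1$ and $\Delta R\ge m\eps^2$. In that range the optimal number of samples is therefore of order
\begin{equation}\label{eq:law}
\frac{H\,\Delta R}{m\,\eps^2}.
\end{equation}
The lower bound counts independent energies. It does not restrict methods that use forces, or the correlated intermediate states of a Markov chain~\cite{albert}.

\section{Markov chain sampling}\label{sec:markov}

In practice samples come from a random walk, and the cost is counted in energy evaluations. The sum rule controls this cost too. We take the configuration space to be discretised, as in ref~\cite{pbc}, and hence finite. The number of states does not enter the bounds. Let $P_E$ be a Markov kernel on $\{U<E\}$ that obeys detailed balance for the microcanonical distribution
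\begin{equation}
\rho_E=\frac{b_E}{B(E)}\,\pi_E\ \propto\ (E-U)_+^{m-1}\mu ,
\end{equation}
and that is continuous in $E$ between consecutive values of $U$. The Metropolis rule is an example.

We use one walker, started from $\pi_{E_0}$ at level $E=E_0$. For the $E_0$ of Section~\ref{sec:free}, rejection sampling from $\mu$ provides this start in at most four trials on average. Each step has three parts:
\begin{enumerate}
\item draw $\xi$ from the exponential distribution with mean $1/L$;
\item lower the level to $U(x)+(E-U(x))e^{-\xi/m}$;
\item move $x$ once with the kernel of the new level.
\end{enumerate}
We define $\Oe$ by eq~\ref{eq:est} with $K=1$, so that $\ln\Oe$ falls by $\xi$ in each step, and set $\Oe=0$ at levels that are never reached. No schedule of levels is needed. This is a stochastic relative of the dissipative trajectories of Rotskoff and Vanden-Eijnden~\cite{rotskoff}, and its unbiasedness is an instance of Jarzynski's identity~\cite{jarzynski}. The variance is bounded by an $L^2$ method of the kind used by Eberle and Marinelli~\cite{eberle}.

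Let $\gamma>0$ be such that, for all $E\in[E_f,E_0]$ and all functions $\phi$,
\begin{equation}\label{eq:gap}
\mathcal D_E(\phi)\equiv\tfrac12\sum_{x,x'}\rho_E(x)P_E(x,x')\,[\phi(x)-\phi(x')]^2\ \ge\ \gamma\operatorname{Var}_{\pi_E}\phi .
\end{equation}
This is a lower bound on the spectral gap of the generator $(b_E/B)(P_E-1)$, which makes one step per unit time on average. \emph{If $L\gamma\ge3$, then for every $E\in[E_f,E_0]$,}
\begin{equation}\label{eq:markov}
\Ex\,\Oe(E)=\Omega(E),\qquad
\frac{\operatorname{Var}\Oe(E)}{\Omega(E)^2}\le\exp\Big[\frac{9\,\Delta R}{2(m-1)L\gamma}\Big]-1 .
\end{equation}

To derive this, treat $-E$ as time and denote its derivative by a dot. The walker jumps at rate $Lb_E(x)$, so its generator is $\mathcal L=Lb_E(P_E-1)$. The weight $W=\Oe/\Omega$ obeys $\dot W=-f_E(X_E)W$, and also $\dot\pi_E=-f_E\pi_E$. For $j=1,2$ define $\phi_j$ by $\Ex[W^j;X_E=x]=\phi_j(x)\pi_E(x)$. Between consecutive values of $U$ the rates are locally bounded, and the forward equation with detailed balance gives
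\begin{equation}\label{eq:forward}
\dot\phi_j=-(j-1)f_E\,\phi_j+\mathcal L\phi_j,\qquad \phi_j=1\ \text{at }E_0 .
\end{equation}

The solution continues across a level $E$ that equals a value of $U$. A path that takes infinitely many steps above such a level has $W\to0$ almost surely, because the sum of the $\xi$ diverges. Every other path crosses the level in a state with $U<E$. Since $W\le e^H$, dominated convergence shows that $\Ex[W^j;X_E=x]$ is continuous there. Hence $\phi_1\equiv1$, which is unbiasedness. It also follows that $\phi_2\le e^H$, so the states that leave the support cause no jump in $\langle\phi_2^2\rangle_E$.

Now write $\phi_2=A+\chi$, where $A=\langle\phi_2\rangle_E=\Ex W^2$, and put $\eta^2=\langle\chi^2\rangle_E$. From eqs~\ref{eq:gap} and \ref{eq:forward}, and because $f_E\ge-B$,
\begin{align}
-\frac{\mathrm d}{\mathrm dE}\langle\phi_2^2\rangle_E
&=-3\langle f_E\phi_2^2\rangle_E-2LB\,\mathcal D_E(\phi_2)\nonumber\\
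&\le6A\sigma\eta-(2L\gamma-3)B\eta^2
\le\frac{9A^2\sigma^2}{(2L\gamma-3)B}
\le\frac{9\sigma^2}{L\gamma B}\langle\phi_2^2\rangle_E .
\end{align}
Integrating with the sum rule, and using $A^2\le\langle\phi_2^2\rangle_E$, proves eq~\ref{eq:markov}.

By Minkowski's inequality, the part of eq~\ref{eq:laplace} between $E_f$ and $E_0$ obeys the same bound on its relative variance at each $\beta$. For $\eps\le1$, a relative variance $\eps^2$ is reached with
\begin{equation}
L=\frac1\gamma\max\Big\{3,\ \frac{9\,\Delta R}{(m-1)\eps^2}\Big\}.
\end{equation}
Whenever $\Oe(E_f)\ge\Omega(E_f)/e$, the number of steps above $E_f$ is at most a Poisson variable of mean $L(H+1)$. Each exact sample in eq~\ref{eq:law} is thus replaced by $O(1/\gamma)$ steps. Treating the two ends of the energy range as in Section~\ref{sec:free}, the same replacement applies to eq~\ref{eq:cost}, with the guarantee now holding at each temperature separately.

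\section{First order transitions}

A very large bath reproduces the canonical ensemble and its bottlenecks, so it remains to check that $m$ can be proportional to $N$ without making $\gamma$ exponentially small. The familiar stability argument for finite baths~\cite{challa} indicates why it can. If the microcanonical temperature $T(U)$ is positive, the logarithmic slope of the energy distribution under $\pi_E$ is $1/T-m/(E-U)$, which has the sign of $E-U-mT(U)$. The distribution has a single peak for every $E$ provided that $\mathrm dT/\mathrm dU>-1/m$. Where the caloric curve bends back with a slope of order $1/N$, this allows $m$ of order $N$.

A single peak does not by itself imply a gap, so we give a model in which the gap can be proved. Take $N\ge400$ sites, each empty or occupied. With $k$ sites occupied, let
\begin{equation}
U_k=Nw(k/N),\qquad w(z)=\ln(1+20z),\qquad m=N/200 .
\end{equation}
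To leading exponential order the canonical weight of $z=k/N$ is $e^{N\Phi}$, with $\Phi=-z\ln z-(1-z)\ln(1-z)-\beta w(z)$. The slope $\Phi'$ has the sign of $(z+0.05)\ln[(1-z)/z]-\beta$. The derivative of this expression at $z=0.1$ is $\ln9-5/3>0$, so $z=0.1$ is not a local maximum of $\Phi$ at any temperature. The global maximum moves from $1/2$ to $0$ on cooling and must jump over it. The transition is therefore first order. At every temperature the two phases are separated by states of exponentially small probability, which is the kind of bottleneck that defeats tempering~\cite{bhatnagar}.

Let $P_E$ flip a random site with Metropolis acceptance. The estimator depends only on $k$, which is itself a Markov chain, so we apply Section~\ref{sec:markov} to that chain. It steps down with probability $d_k=k/N$ and up with probability $p_k=(1-k/N)r_k$, where
\begin{equation}
r_k=\Big[\frac{(E-U_{k+1})_+}{E-U_k}\Big]^{m-1}\le1 .
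\end{equation}
Put $\kappa=E-U_k$ and regard $k$ as continuous. Since $w''=-w'^2$ and $w'\le20$,
\begin{equation}
\frac{\mathrm d^2\ln\kappa}{\mathrm dk^2}=w'^2\Big(\frac1{N\kappa}-\frac1{\kappa^2}\Big)\le\frac{100}{N^2}.
\end{equation}
Hence $\ln(r_{k+1}/r_k)\le1/(2N)$ whenever $p_{k+1}>0$, and $p_{k+1}-p_k\le1/(2N)$ in all cases.

We now use the standard gradient bound for birth and death chains~\cite{chen}. The differences $\delta_k=\phi(k+1)-\phi(k)$ of a nonconstant eigenfunction of $1-P_E$ with eigenvalue $\lambda$ satisfy
\begin{equation}
\lambda\delta_k=(p_k+d_{k+1})\delta_k-p_{k+1}\delta_{k+1}-d_k\delta_{k-1}.
\end{equation}
At the largest $|\delta_k|$ this gives $\lambda\ge p_k-p_{k+1}+1/N\ge1/(2N)$. Therefore $\mathcal D_E(\phi)\ge\operatorname{Var}_{\rho_E}\phi/(2N)$.

It remains to compare $\rho_E$ with $\pi_E$. Writing a bar for averages over $\rho_E$, we have $\rho_E/\pi_E=\bar\kappa/\kappa\ge\bar\kappa/E$. Since $U_{k+1}-U_k\ge20/21$ and $e^{-t}\le1/(et)$,
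\begin{equation}
r_k\le\exp\Big[-\frac{20(m-1)}{21\kappa}\Big]\le\frac\kappa m .
\end{equation}
In equilibrium $\bar k/N=\bar p\le\bar\kappa/m$, so $\bar U\le20\bar k\le4000\bar\kappa$ and $E=\bar U+\bar\kappa\le4001\bar\kappa$. Thus $\operatorname{Var}_{\rho_E}\phi\ge\operatorname{Var}_{\pi_E}\phi/4001$, and eq~\ref{eq:gap} holds with
\begin{equation}
\gamma=10^{-4}/N\qquad\text{at every level }E>0 .
\end{equation}
The constant has not been optimised. Taking $q=N$ and $u=O(N)$, we obtain the absolute partition function at any fixed temperature, on either side of the transition, in $O(\eps^{-2}N\ln N)$ sweeps of $N$ flips each.

\section{Conclusion}

We have shown that the quadratic cost of nested sampling comes from how little each sample drawn under a hard constraint reveals about the temperature. A bath of heat capacity $m$ supplies that information, and eq~\ref{eq:est} extracts it at the optimal rate, up to a constant. With a bath proportional to the system, the number of samples falls from order $N^2$ to $O(N\ln N)$. The method still makes a single pass from high to low energy, needs no knowledge of the minima, and covers all temperatures at once.

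These results concern the error in the phase space volumes. They do not improve the chance of finding a narrow basin, which may still call for many walkers, and we have no bound on $\gamma$ for Lennard-Jones clusters. The saving in computer time for a particular material therefore remains to be measured. Total energy nested sampling~\cite{baldock} already generates the required samples at levels where its cap on the kinetic energy is inactive, so the new weights can be tested there by recording the potential energies of the live walkers.

\begin{thebibliography}{99}
\bibitem{wales} D.~J. Wales, \emph{Energy Landscapes} (Cambridge University Press, 2003).
\bibitem{pt} R.~H. Swendsen and J.-S. Wang, Phys. Rev. Lett. \textbf{57}, 2607 (1986).
\bibitem{wl} F. Wang and D.~P. Landau, Phys. Rev. Lett. \textbf{86}, 2050 (2001).
\bibitem{kolmogorov} V. Kolmogorov, Proc. Mach. Learn. Res. \textbf{75}, 228 (2018).
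\bibitem{guo} H. Guo, H. Liu, X. Yang, Y. Yin and Y. Zhang, \emph{Optimal simulated annealing for partition function estimation}, arXiv:2609.20337.
\bibitem{pbc} L.~B. P\'artay, A.~P. Bart\'ok and G. Cs\'anyi, J. Phys. Chem. B \textbf{114}, 10502 (2010); arXiv:0906.3544.
\bibitem{skilling} J. Skilling, Bayesian Anal. \textbf{1}, 833 (2006).
\bibitem{chopin} N. Chopin and C.~P. Robert, Biometrika \textbf{97}, 741 (2010).
\bibitem{walter} C. Walter, \emph{Point process-based Monte Carlo estimation}, arXiv:1412.6368.
\bibitem{salomone} R. Salomone \emph{et al.}, \emph{Unbiased and consistent nested sampling via sequential Monte Carlo}, arXiv:1805.03924.
\bibitem{higson} E. Higson, W. Handley, M. Hobson and A. Lasenby, Stat. Comput. \textbf{29}, 891 (2019).
\bibitem{ray} J.~R. Ray, Phys. Rev. A \textbf{44}, 4061 (1991).
\bibitem{challa} M.~S.~S. Challa and J.~H. Hetherington, Phys. Rev. Lett. \textbf{60}, 77 (1988).
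\bibitem{martinmayor} V. Martin-Mayor, Phys. Rev. Lett. \textbf{98}, 137207 (2007).
\bibitem{habeck} M. Habeck, AIP Conf. Proc. \textbf{1641}, 121 (2015).
\bibitem{baldock} R.~J.~N. Baldock, N. Bernstein, K.~M. Salerno, L.~B. P\'artay and G. Cs\'anyi, Phys. Rev. E \textbf{96}, 043311 (2017).
\bibitem{yallup} D. Yallup, \emph{Quenched ensemble sampling}, arXiv:2609.15894.
\bibitem{rousset} M. Rousset, SIAM J. Math. Anal. \textbf{38}, 824 (2006).
\bibitem{dedecker} J. Dedecker and E. Rio, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{36}, 1 (2000).
\bibitem{massart} P. Massart, Ann. Probab. \textbf{18}, 1269 (1990).
\bibitem{albert} J.~G. Albert, \emph{Phantom-conditioned nested sampling}, arXiv:2609.32120.
\bibitem{rotskoff} G.~M. Rotskoff and E. Vanden-Eijnden, Phys. Rev. Lett. \textbf{122}, 150602 (2019).
\bibitem{jarzynski} C. Jarzynski, Phys. Rev. Lett. \textbf{78}, 2690 (1997).
\bibitem{eberle} A. Eberle and C. Marinelli, Probab. Theory Relat. Fields \textbf{155}, 665 (2013).
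\bibitem{bhatnagar} N. Bhatnagar and D. Randall, \emph{Torpid mixing of simulated tempering on the Potts model}, Proc. 15th ACM--SIAM Symposium on Discrete Algorithms (2004).
\bibitem{chen} M.-F. Chen, \emph{Eigenvalues, Inequalities, and Ergodic Theory} (Springer, 2005).
\end{thebibliography}

\end{document}
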